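# A short proof of the optimal Korn inequalities for parabolic and elliptic shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** P.-F. Yao proved that the best constant in Korn's first inequality is of order $h^{-3/2}$ for a clamped parabolic shell of thickness $2h$, and of order $h^{-1}$ for a clamped or closed elliptic shell. We give a short, elementary proof of these results, of their optimality, and of the underlying interpolation inequality, for $C^3$ middle surfaces. The interpolation inequality, previously obtained through harmonic functions or localization, follows from one explicit test function.

## 1. Introduction

Let $M\subset\mathbb R^3$ be a $C^3$ surface with unit normal $n$, shape operator $\Pi=dn$, and curvatures $H=\operatorname{tr}\Pi$ and $K=\det\Pi$. Let $S\subset M$ be a relatively compact open set with Lipschitz, possibly empty, boundary. We take $S$ connected, since components can be treated separately. Put

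$$\Omega_h=\{x+tn(x):x\in S,\ |t|<h\},\qquad \Sigma_h=\{x+tn(x):x\in\partial S,\ |t|<h\}.$$

The shell is *parabolic* if $K=0$ and $\Pi\ne0$ everywhere on $\overline S$. It is *elliptic* if $K>0$ on $\overline S$. Write $e(u)=\operatorname{sym}\nabla u$, and let $\|\cdot\|$ be the norm of $L^2(\Omega_h)$.

**Theorem.** *There are $C,h_0>0$ such that the following hold for all $0<h<h_0$ and $u\in H^1(\Omega_h;\mathbb R^3)$.*

**(a)** *If $u\cdot n=0$ on $\Sigma_h$, then, whatever the curvature,*
$$\|\nabla u\|^2\le C\big(h^{-1}\|u\cdot n\|\,\|e(u)\|+\|u\|^2+\|e(u)\|^2\big).$$

**(b)** *If the shell is parabolic and $u=0$ on $\Sigma_h$, then $\|\nabla u\|^2\le Ch^{-3/2}\|e(u)\|^2$.*

**(c)** *If the shell is elliptic, $\partial S\neq\emptyset$ and $u=0$ on $\Sigma_h$, then $\|\nabla u\|^2\le Ch^{-1}\|e(u)\|^2$.*

**(d)** *If the shell is elliptic and $\partial S=\emptyset$, then $\min_{\Lambda\in\mathfrak{so}(3)}\|\nabla u-\Lambda\|^2\le Ch^{-1}\|e(u)\|^2$.*

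**(e)** *The exponents in* (b), (c) *and* (d) *are optimal.*

These are Theorems 1.1–1.4 and Corollary 1.1 of Yao [Y]. The condition $\partial S\ne\emptyset$ in (c), left implicit there, is needed to exclude infinitesimal rotations.

### Previous proofs

Grabovsky and Harutyunyan [GH1, GH2] found the exponent $3/2$, and Harutyunyan [H1] the exponent $1$, for surfaces with a single system of principal coordinates. Yao [Y] removed that assumption. These remain the references in the recent account [CY]. They all combine an interpolation inequality, an estimate on the middle surface, and an oscillating Kirchhoff-type ansatz. We keep this scheme, which is due to Grabovsky and Harutyunyan.

The proof of (a) in [Y] replaces $u\cdot n$ by a harmonic function and estimates the error. It then proves a gradient estimate for harmonic functions from weighted Hardy and Caccioppoli inequalities. Harutyunyan [H2, H3] also uses harmonic functions. He needs no boundary condition, but assumes local principal coordinates. His shorter argument [H4] applies the $h^{-2}$ rigidity estimate for shells uniformly to rescaled patches, and gives $\|u\|$ in place of $\|u\cdot n\|$. The papers [H2–H4] also treat extensions (variable thickness, $L^p$, nonlinear strain) that we do not consider.

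### What is new

The contribution is the proof.

1. Part (a) follows by testing against $w-Tw$, where $w=u\cdot n$ and $T$ is an explicit dilation across the thickness. No auxiliary boundary value problem, small-scale covering or three-dimensional Korn inequality is used. The device is related to the dilated reflections in Nitsche's proof of Korn's second inequality [N].
2. In (b), one explicit global vector field replaces the construction, continuation and patching of lines of curvature.
3. Parts (c) and (d) require the infinitesimal rigidity of $S$. The arXiv version of [Y] uses this without proof in passing from Proposition 2.3 to Corollary 2.1. It is classically obtained from unique continuation (see [CL]) and from the rigidity theorem for ovaloids. We prove it directly in $H^1$.
4. In (e), one ansatz covers both cases and uses only $C^3$ regularity.

Parts (b), (c) and (e) use only basic surface geometry and basic analysis, including the Poincaré inequality and Rellich's theorem. Part (a) uses in addition the textbook fact (F1), and part (d) uses (F2) and (F3). None of these involves $h$.

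* **(F1)** Korn's second inequality [N]. On a bounded Lipschitz domain in $\mathbb R^2$, $\|\nabla V\|_{L^2}\le C(\|\operatorname{sym}\nabla V\|_{L^2}+\|V\|_{L^2})$.
* **(F2)** Hadamard's theorem [Ho]. A closed connected surface with $K>0$ bounds a strictly convex body, and its Gauss map is a diffeomorphism onto the sphere.
* **(F3)** If $f\in H^1(S)$, then for almost every $p$ we have $\int_{S\cap B_\rho(p)}|f-f(p)|^2=O(\rho^4)$ as $\rho\to0$. This follows from the almost everywhere $L^2$-differentiability of Sobolev functions [EG, §6.1].

## 2. Notation and one identity

We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of $h$ and $u$, and always take $h$ small. The symbol $D$ denotes the covariant derivative or gradient on $S$. The map $J\xi=n\times\xi$ is the quarter turn of the tangent plane, and $b^{\tan}$ is the tangential part of a vector $b$. The tensor $P=H\,\mathrm{Id}-\Pi$ satisfies
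$$\operatorname{tr}P=H,\qquad \Pi P=K\,\mathrm{Id},\qquad \operatorname{div}P=0, \tag{1}$$
the last relation being the Codazzi equation.

Identify $\Omega_h$ with $S\times I$, where $I=(-h,h)$. From now on, unmarked norms and integrals refer to the product measure, which is uniformly equivalent to volume. The norm of $L^2(S)$ is $\|\cdot\|_S$.

Write $u=W+wn$ with $W$ tangent, and let a subscript $t$ denote $\partial_t$. Set $\Pi n=0$. In the splitting $T_xS\oplus\mathbb Rn$, the chain rule gives

$$F:=\nabla u\,(\mathrm{Id}+t\Pi)=\begin{pmatrix}DW+w\Pi& W_t\\ (Dw-\Pi W)^{T}& w_t\end{pmatrix}.$$

Define
$$\Upsilon=\operatorname{sym}DW+w\Pi,\qquad X=W_t+Dw-\Pi W,\qquad G=\|F\|,\qquad E=\|\operatorname{sym}F\|.$$
Then
$$E^2=\|\Upsilon\|^2+\tfrac12\|X\|^2+\|w_t\|^2,\qquad \operatorname{div}W=\operatorname{tr}\Upsilon-Hw. \tag{2}$$

Since $|F-\nabla u|\lesssim h|F|$, the number $G$ is comparable to $\|\nabla u\|$, and $\big|E-\|e(u)\|\big|\lesssim hG$. **It therefore suffices to prove the theorem with $G$ and $E$ in place of $\|\nabla u\|$ and $\|e(u)\|$.** Indeed, the resulting errors are at most $C(\|w\|G+h^2G^2)$ in (a) and $Ch^{1/2}G^2$ in (b)–(d). They are absorbed by Young's inequality and the smallness of $h$.

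For a $C^2$ tangent field $V$, commuting covariant derivatives gives Bochner's formula
$$\operatorname{div}(V\operatorname{div}V-D_VV)=(\operatorname{div}V)^2-\operatorname{tr}\big((DV)^2\big)-K|V|^2=2\det DV-K|V|^2,$$
which is also used in [Y]. By integration and density,
$$\int_S\det DV=\frac12\int_SK|V|^2\qquad\text{for all tangent }V\in H_0^1(S). \tag{3}$$
Here $H^1_0(S)=H^1(S)$ if $S$ is closed.

Let $rJ$ be the skew part of $DW$, so that
$$DW=\Upsilon-w\Pi+rJ,\qquad \det DW=r^2+Kw^2-w\,P:\Upsilon+\det\Upsilon. \tag{4}$$
For tangent $W\in H_0^1(S)$ and $w\in L^2(S)$, identity (3) now gives
$$\int_S(r^2+Kw^2)\le\frac12\int_SK|W|^2+C\int_S|\Upsilon|\,(|w|+|\Upsilon|). \tag{5}$$
If $u=0$ on $\Sigma_h$, this applies to $u(\cdot,t)$ for almost every $t$.

## 3. The interpolation inequality: proof of (a)

For a function or field $f$ on $S\times I$, define
$$(Tf)(x,t)=\frac{|t|}{h}\,f(x,\,2t-h\operatorname{sgn}t).$$
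The substitution $s=2t\mp h$ maps each half of $I$ onto $I$. Hence $T$ is a strict contraction:
$$\|Tf\|^2=\frac12\int_S\int_{-h}^h\frac{(h+s)^2+(h-s)^2}{4h^2}\,|f(x,s)|^2\,ds\,dx\le\frac12\|f\|^2 .$$

The function $Tw$ belongs to $H^1(S\times I)$, because both of its traces at $t=0$ vanish. It equals $w$ at $t=\pm h$ and, like $w$, it vanishes on $\partial S\times I$. Thus
$$\zeta:=w-Tw\in H_0^1(S\times I).$$
Since $D(Tw)=T(Dw)$, the contraction property gives
$$\int D\zeta\cdot Dw\ge(1-2^{-1/2})\|Dw\|^2. \tag{6}$$
From the definition of $T$ we also have
$$\|\zeta\|\lesssim\|w\|,\qquad \|D\zeta\|\lesssim\|Dw\|,\qquad \|\zeta_t\|\lesssim h^{-1}\|w\|+\|w_t\|.$$

Integration by parts and (2) yield
$$\int D\zeta\cdot W_t=\int\zeta_t\operatorname{div}W=\int\zeta_t\operatorname{tr}\Upsilon+\int H\zeta\,w_t .$$
(The first equality holds for $\zeta\in C_c^2$, hence for $\zeta\in H^1_0$ by density.) Inserting $Dw=X+\Pi W-W_t$ into the left side of (6), we get
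$$\|Dw\|^2\lesssim\|Dw\|\,(E+\|W\|)+(h^{-1}\|w\|+E)\,E .$$
By Young's inequality,
$$\|Dw\|^2\lesssim h^{-1}\|w\|E+\|u\|^2+E^2. \tag{7}$$

It remains to bound $DW$. For almost every $t$,
$$\|DW\|_S\lesssim\|\Upsilon\|_S+\|u\|_S .$$
If $u=0$ on $\Sigma_h$, as in (b)–(d), this follows from (4) and (5). In general it follows from (F1) in finitely many charts, since $(\operatorname{sym}DW)_{ij}=\frac12(\partial_iW_j+\partial_jW_i)-\Gamma_{ij}^kW_k$.

Using $W_t=X-Dw+\Pi W$ in the matrix $F$, we obtain $G\lesssim\|Dw\|+\|u\|+E$. Together with (7), this gives
$$G^2\lesssim h^{-1}\|w\|E+\|u\|^2+E^2. \tag{8}$$
This proves (a). ∎

## 4. Parabolic shells: proof of (b)

Here $K=0$, and $H$ vanishes nowhere on $\overline S$. Reversing $n$ if necessary, assume $H>0$. Let $x$ be the position vector and set
$$Z=Px^{\tan}.$$
This is the field used in the classical Minkowski integral formula. Since $Dx^{\tan}=\mathrm{Id}-(x\cdot n)\Pi$, the relations (1) give
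$$\operatorname{div}Z=H,\qquad \Pi Z=0 .$$
Hence, by (4),
$$\int H|W|^2=-2\int W\cdot D_ZW=-2\int W\cdot(\Upsilon+rJ)Z,$$
so $\|W\|\lesssim E+\|r\|$. Put $m=\|w\|+E$. Inequality (5), integrated in $t$, says that $\|r\|^2\lesssim Em$. Therefore
$$\|W\|^2\lesssim Em. \tag{9}$$

Next, (2) gives
$$\int Hw^2=\int(w\operatorname{tr}\Upsilon+W\cdot Dw).$$
Since $\|Dw\|\lesssim G+\|W\|$, this and (9) imply $m^2\lesssim Em+(Em)^{1/2}G$. By Young's inequality the term $Em$ may be replaced by $E^2$, and $E^2\le(Em)^{1/2}G$. Thus $m^2\lesssim(Em)^{1/2}G$, that is,
$$m\lesssim E^{1/3}G^{2/3}.$$

Finally, $\|u\|\lesssim m$ by (9), so (8) gives
$$G^2\lesssim h^{-1}mE+m^2\lesssim h^{-1}E^{4/3}G^{2/3}+E^{2/3}G^{4/3}.$$
Young's inequality yields $G^2\lesssim h^{-3/2}E^2$. ∎

## 5. Elliptic shells: proof of (c) and (d)

Assume $K>0$ on $\overline S$. Let $\mathcal V$ be the Hilbert space of fields $v=W+wn$ on $S$ with $W\in H_0^1(S)$ tangent and $w\in L^2(S)$. Let
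$$\mathcal N=\{v\in\mathcal V:\Upsilon(v)=0\}.$$
A *rigid motion* is a field $x\mapsto b+\omega\times x$. It has $\Upsilon=0$, because $\xi\cdot\Upsilon(v)\xi=\xi\cdot\partial_\xi v$ for tangent $\xi$.

**Lemma.** *If $\partial S\ne\emptyset$, then $\mathcal N=\{0\}$. If $\partial S=\emptyset$, then $\mathcal N$ is the space of rigid motions.*

We first deduce (c) and (d). By (4), (5) and Young's inequality,
$$\|v\|_{\mathcal V}\lesssim\|\Upsilon(v)\|_S+\|W\|_S\qquad(v\in\mathcal V). \tag{10}$$
It follows that
$$\|v\|_S\lesssim\|\Upsilon(v)\|_S\qquad\text{for all }v\in\mathcal V\text{ orthogonal to }\mathcal N\text{ in }L^2(S). \tag{11}$$
Otherwise there are $v_k\perp\mathcal N$ with $\|v_k\|_S=1$ and $\Upsilon(v_k)\to0$. By (10) and Rellich's theorem, $W_k$ converges in $L^2$ along a subsequence. By (10) again, $v_k$ converges in $\mathcal V$ along it. The limit is nonzero, lies in $\mathcal N$ and is orthogonal to $\mathcal N$, which is impossible.

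Let a bar denote the average over $t\in I$. We may assume $\bar u\perp\mathcal N$. In case (c) this is automatic by the Lemma. In case (d) we subtract from $u$ a suitable rigid motion $b+\omega\times(x+tn)$, whose average is $b+\omega\times x$. This leaves $e(u)$ unchanged and changes $\nabla u$ by a constant skew matrix.

Since $\Upsilon(\bar u)=\overline{\Upsilon(u)}$, inequality (11) gives $\|\bar u\|\lesssim E$. Poincaré's inequality in $t$ gives $\|w-\bar w\|\lesssim hE$ and $\|u-\bar u\|\lesssim hG$. Thus
$$\|w\|\lesssim E,\qquad \|u\|\lesssim E+hG.$$
Now (8) becomes $G^2\lesssim h^{-1}E^2+h^2G^2$, which proves (c) and (d). ∎

### Proof of the Lemma

Let $v=W+wn\in\mathcal N$. By (4), $DW$ takes values in $\operatorname{span}(J,\Pi)$. Since $\det(\alpha J+\beta\Pi)=\alpha^2+K\beta^2$,
$$|L|^2\lesssim\det L\qquad\text{for all }L\in\operatorname{span}(J,\Pi). \tag{12}$$
This is the distortion inequality for quasiregular maps. The two arguments below are Caccioppoli estimates of the kind familiar in that theory [R], but we use none of its theorems. Note also that $W=0$ forces $w\Pi=0$, and hence $v=0$.

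**Case $\partial S\neq\emptyset$.** For $\varepsilon,\delta\in(0,1)$ put
$$V=\max(|W|,\delta)^{\varepsilon-1}W,\qquad \phi=(|W|^\varepsilon-\delta^\varepsilon)_+ .$$
Both lie in $H^1_0(S)$, and $|V|\le|W|^\varepsilon$.

Where $|W|>\delta$, we have
$$DV=|W|^{\varepsilon-1}\Big(\mathrm{Id}-(1-\varepsilon)\frac{W\otimes W}{|W|^2}\Big)DW,\qquad \det DV=\varepsilon|W|^{2\varepsilon-2}\det DW,$$
and $|D\phi|^2\le\varepsilon^2|W|^{2\varepsilon-2}|DW|^2$. Almost everywhere else, $\det DV=\delta^{2\varepsilon-2}\det DW\ge0$ and $D\phi=0$. So (12) gives $|D\phi|^2\le C\varepsilon\det DV$, with $C$ independent of $\varepsilon$ and $\delta$.

By Poincaré's inequality and (3),
$$\int_S\phi^2\le C\varepsilon\int_S\det DV\le C\varepsilon\int_S|W|^{2\varepsilon}.$$
Letting $\delta\to0$ gives $\int_S|W|^{2\varepsilon}\le C\varepsilon\int_S|W|^{2\varepsilon}$. For small $\varepsilon$ this forces $W=0$.

**Case $\partial S=\emptyset$.** We expand $W$ in a frame formed by two rigid motions and show that the coefficients are constant.

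Take $n$ outward. Then
$$n(x)\cdot(x-y)\gtrsim|x-y|^2\qquad(x,y\in S). \tag{13}$$
This follows from Taylor's formula for nearby points, and from (F2) and compactness for the others.

By (F2), the map sending a point to the point with opposite normal preserves null sets. So we can choose $p,q$ with $n(q)=-n(p)=:\nu$ such that (F3) holds for $W$ at both. Place the origin at $p$. By (13), $q\cdot\nu>0$, so the plane $\{\omega\times q:\omega\in\mathbb R^3\}$ projects onto $T_qS$. After subtracting a rigid motion $W(p)+\omega\times x$ from $v$, we may therefore assume $W(p)=W(q)=0$. With $d(x)=\min(|x-p|,|x-q|)$, fact (F3) reads
$$\int_{\{d<2\rho\}}|W|^2=O(\rho^4). \tag{14}$$

Consider the rigid motions $R_1=q\times x$ and $R_2=\nu$. Let $Q(x):\mathbb R^2\to T_xS$ have columns $R_1^{\tan},R_2^{\tan}$. Both columns vanish at $p$ and $q$, so $|Q|\lesssim d$. The number $s=(x\cdot\nu)/(q\cdot\nu)$ lies in $[0,1]$ by (13). Using (13) again,
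$$\det Q=n\cdot(R_1\times R_2)=(q\cdot\nu)\;n\cdot\big[(1-s)(x-p)+s(x-q)\big]\gtrsim d^2 .$$
Hence $|Q^{-1}|\lesssim1/d$ on $S\setminus\{p,q\}$.

Put $f=(f_1,f_2)=Q^{-1}W\in H^1_{\rm loc}(S\setminus\{p,q\})$. Since $v,R_1,R_2\in\mathcal N$,
$$Q\,Df=DW-f_1DR_1^{\tan}-f_2DR_2^{\tan}\in\operatorname{span}(J,\Pi).$$
By (12), $d^2|Df|^2\lesssim|Q\,Df|^2\lesssim\det Q\,\det Df$. Therefore $|Df|^2\lesssim\det Df$.

Let $0\le\eta\le1$ be a cutoff equal to $0$ on $\{d\le\rho\}$ and to $1$ on $\{d\ge2\rho\}$, with $|D\eta|\lesssim1/\rho$. Stokes' theorem gives $\int_S\mathrm d(\eta^2f_1)\wedge\mathrm df_2=0$. Since $|f|\lesssim|W|/d$, it follows that
$$\|\eta Df\|_S^2\lesssim\int_S\eta^2\det Df\lesssim\int_S\eta\,|f|\,|D\eta|\,|Df|\lesssim\rho^{-2}\|W\|_{L^2(\{d<2\rho\})}\,\|\eta Df\|_{L^2(\{d<2\rho\})}.$$
By (14), the factor $\rho^{-2}\|W\|_{L^2(\{d<2\rho\})}$ stays bounded as $\rho\to0$. This first shows that $Df\in L^2(S)$. The last factor then tends to $0$, so $Df=0$.

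Thus $f$ is constant. The field $v-f_1R_1-f_2R_2\in\mathcal N$ has zero tangential part, so it vanishes. ∎

## 6. Optimality: proof of (e)

Let $(\theta,s)$ be $C^2$ coordinates mapping a small patch $U\subset S$ onto a rectangle, and let $0\not\equiv a\in C^2_c(U)$. For small $\varepsilon>0$, let $V\in C^1_c(U)$ be a tangent field with $|V|\lesssim\varepsilon$ and $|DV|\lesssim1$, uniformly in $\varepsilon$. Define
$$w=a\cos(\theta/\varepsilon),\qquad N=Dw-\Pi V,\qquad u=V-tN+wn .$$
Then $u$ is $C^1$ and vanishes on $\Sigma_h$. Moreover,
$$w_t=0,\qquad X=t\,\Pi N,\qquad \Upsilon=\Upsilon_0-t\operatorname{sym}DN,\qquad\text{where }\Upsilon_0=\operatorname{sym}DV+w\Pi .$$

We have $N=-\varepsilon^{-1}a\sin(\theta/\varepsilon)D\theta+O(1)$ and $|DN|\lesssim\varepsilon^{-2}$. By the Riemann–Lebesgue lemma, $G\ge\|W_t\|=\|N\|\gtrsim h^{1/2}\varepsilon^{-1}$. By (2), $E\lesssim h^{1/2}(\sup|\Upsilon_0|+h\varepsilon^{-2})$. Therefore
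$$\frac{\|e(u)\|}{\|\nabla u\|}\lesssim\frac EG+h\lesssim\varepsilon\sup|\Upsilon_0|+\frac h\varepsilon . \tag{15}$$

**Elliptic shells.** Take $V=0$ and $\varepsilon=h^{1/2}$. Then (15) gives $\|e(u)\|^2\lesssim h\|\nabla u\|^2$, so (c) is optimal. The field $u$ vanishes over a fixed open part of $S$. Hence every constant matrix $\Lambda$ satisfies $\|\Lambda\|\lesssim\|\nabla u-\Lambda\|$, and so $\|\nabla u\|\lesssim\|\nabla u-\Lambda\|$. Thus (d) is optimal too.

**Parabolic shells.** It suffices to arrange $|\Upsilon_0|\lesssim\varepsilon^2$. Then (15) with $\varepsilon=h^{1/4}$ gives $\|e(u)\|^2\lesssim h^{3/2}\|\nabla u\|^2$.

Choose a constant vector $b$ with $\Pi b^{\tan}\ne0$ at some point of $S$. The function $\theta=n\cdot b$ is $C^2$ and $D\theta=\Pi b^{\tan}$, so near that point we may use it as the first coordinate. Let $x(\theta,s)$ be the corresponding parametrization, and put $Y=\partial_sx/|\partial_sx|$. The field $Y$ is orthogonal to $D\theta$, which spans the range of $\Pi$. Hence
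$$P=H\,Y\otimes Y,\qquad \Pi=H\,JY\otimes JY,\qquad D\theta=H\,(JY\cdot b)\,JY\neq0. \tag{16}$$

The equation $\operatorname{div}P=0$ reads $\operatorname{div}(HY)\,Y+H\,D_YY=0$. Since $D_YY\perp Y$, it gives $D_YY=0$. As also $\Pi Y=0$, the $s$-curves are straight segments. So $Y$ is the normalized chord $x(\theta,s_1)-x(\theta,s_0)$, for any fixed $s_0<s_1$. In particular, $Y$ is of class $C^2$.

Fix $0\not\equiv\chi\in C_c^2(U)$, and set $A=\chi JY$ and $a=A\cdot b$. Both are $C^2$, and $a\not\equiv0$ by (16). We have
$$A\otimes D\theta=a\Pi,\qquad Y\cdot D_YA=-A\cdot D_YY=0 .$$
The second relation says that $\sigma=\operatorname{sym}DA$ has $\sigma(Y,Y)=0$. Therefore $\sigma=\operatorname{sym}(B\otimes D\theta)$, where
$$B=\frac{2\sigma(Y,JY)\,Y+\sigma(JY,JY)\,JY}{H\,(JY\cdot b)}\in C_c^1(U).$$

Now take
$$V=-\varepsilon\sin(\theta/\varepsilon)\,A-\varepsilon^2\cos(\theta/\varepsilon)\,B .$$
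Then $|V|\lesssim\varepsilon$ and $|DV|\lesssim1$. In $\Upsilon_0$ the terms of order $1$ and of order $\varepsilon$ cancel, leaving
$$\Upsilon_0=-\varepsilon^2\cos(\theta/\varepsilon)\operatorname{sym}DB .$$
So (b) is optimal, and the proof of the theorem is complete. ∎
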